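\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fh{\mathfrak{h}}
\def\ft{\mathfrak{t}}
\def\fm{\mathfrak{m}}
\def\fa{\mathfrak{a}}
\def\eps{\epsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Convergence of isometries to non-compact groups]{Convergence of isometries to non-compact Lie groups, with a criterion for convergence by homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
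\subjclass[2020]{Primary: 53C23; Secondary: 22E15}

\begin{abstract}
The Lie groups with finitely many components to which equivariant Gromov--Hausdorff convergence is always by homomorphisms are determined. They include the semisimple groups with finite center. Nothing is assumed about the converging spaces or groups. For an arbitrary Lie limit, the convergence is shown to be by local homomorphisms into smooth deformations of the limit.
\end{abstract}

\maketitle

\section{Introduction}

When isometric actions $(X_i,p_i,G_i)$ converge to $(X,p,G)$ in the equivariant Gromov--Hausdorff topology, the groups are related by functions $G_i\to G$ which are only approximately multiplicative. Harvey \cite{harvey} replaced these by homomorphisms for compact Lie groups of bounded dimension, and asked what happens for non-compact groups. This article answers the question for every limit which is a Lie group with finitely many components.

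Two properties of such a group $G$ are involved. Let $K$ be a maximal compact subgroup, and let $\mu_0$ be the bracket of the Lie algebra $\fg$. Call a Lie bracket $\mu$ on the vector space $\fg$ \emph{admissible} if some Lie group with Lie algebra $(\fg,\mu)$ contains $K$, with the same inclusion $\fk\subset\fg$ and the same adjoint action of $K$ on $\fg$ as in $G$. Let $Q\subset \mathrm{GL}(\fg)$ be the group of maps which commute with $\Ad K$ and fix $\fk$ pointwise. Say that $G$ is \emph{rigid} if every admissible bracket close enough to $\mu_0$ lies in the orbit $Q\mu_0$.

Call a discrete subgroup $A\cong\Z^d$ of $G$, with $d\geq1$, \emph{asymptotically normal} if the normalizers of the subgroups $A^m=\{a^m \mid a\in A\}$, $m\geq1$, have dense union in $G$.

\begin{mainthm}
Let $G$ be a Lie group with finitely many components. The following are equivalent.
\begin{enumerate}
\item Whenever pointed group metric spaces $(X_i,p_i,G_i)$ converge to $(X,p,G)$, the convergence is demonstrated, for large $i$, by continuous homomorphisms $G_i'\to G$. Here $G_i'$ is an open subgroup of $G_i$ containing all elements which move $p_i$ by less than $r_i$, for some $r_i\to\infty$.
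\item $G$ is rigid and has no asymptotically normal subgroup.
\end{enumerate}
\end{mainthm}

The $G_i$ need not be compact, Lie, or of bounded dimension. If they are generated by elements which move $p_i$ a uniformly bounded distance, then $G_i'=G_i$. In general the subgroup is needed even for finite groups (see Section \ref{s:top}).

Condition (2) holds for compact groups, for semisimple groups with finite center and for the affine group of the line. It fails for $\R^n$ and for $\mathrm{SL}_2(\R)\times S^1$. The main step of the proof, Theorem \ref{t:deform}, says what remains true in all cases: for \emph{every} Lie group $G$, with any number of components, the convergence is by local homomorphisms into Lie groups which converge smoothly to $G$.

Homomorphisms were previously known to exist when the orbits $G_ip_i$ are uniformly bounded and $G$ is Lie, hence compact. This rests on work of Grove, Karcher and Ruh \cite{gkr}; see Mazur--Rong--Wang \cite{mrw}, Harvey \cite{harvey} and Alattar \cite{alattar}. For non-compact Lie limits, N\'u\~nez-Zimbr\'on, Santos-Rodr\'iguez and Zamora \cite{nsz} proved semicontinuity of dimension modulo small subgroups. Zamora \cite{zamora} then found an ideal of $\fg$ of dimension at most $\limsup\dim G_i$ with nilpotent quotient. Both papers point out that homomorphisms need not exist. Both use the work of Breuillard, Green and Tao \cite{bgt}, which for discrete $G_i$ provides nilpotent local models (see also \cite{wang}).

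The proof here does not use that theory. It follows the averaging method of Grove--Karcher--Ruh and Kazhdan \cite{kazhdan}, but averages only near the identity and corrects the bracket of the target along with the map. Section \ref{s:immersed} gives examples and an application to Ricci curvature.

\section{Equivariant pointed Gromov--Hausdorff topology}\label{s:top}

A \emph{pointed group metric space} $(X,p,G)$ consists of a proper metric space, a point, and a closed group of isometries. The group is locally compact and second countable, and the sets $G(r)=\{g \mid \dist(gp,p)<r\}$ are open and relatively compact. A sequence $g_i\in G_i$ is \emph{bounded} if $g_i\in G_i(r)$ for a fixed $r$.

The topology is due to Fukaya and Yamaguchi \cite{fukaya,fy}. As in \cite{nsz}, convergence of $(X_i,p_i,G_i)$ to $(X,p,G)$ means that there are pointed Gromov--Hausdorff approximations $f_i\colon X_i\to X$, with errors tending to $0$, and functions $\phi_i\colon G_i\to G$ with two properties. First, $\dist(f_i(g_ix_i),\phi_i(g_i)f_i(x_i))\to0$ for all bounded sequences $g_i$ and $x_i$. Second, each $g\in G$ is the limit of $\phi_i(g_i)$ for some bounded sequence.

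Write $g_i\to g$ if $g_i$ is bounded and $\phi_i(g_i)\to g$, possibly along a subsequence of indices. The following properties are immediate.
\begin{enumerate}
\item[(C1)] If $g_i\to g$ and $h_i\to h$, then $g_ih_i^{-1}\to gh^{-1}$ and $\dist(g_ip_i,p_i)\to\dist(gp,p)$.
\item[(C2)] Bounded sequences have convergent subsequences, and every element of $G$ is a limit.
\item[(C3)] There are open neighborhoods $W_i$ of $e\in G_i$ such that $w_i\to e$ whenever $w_i\in W_i$.
\end{enumerate}
For (C3), take the isometries moving each point of $\bar B(p_i,i)$ by less than $1/i$.

Functions $\psi_i$ from subsets of $G_i$ to $G$ \emph{demonstrate the convergence} if, whenever $g_i\to g$, the element $\psi_i(g_i)$ is eventually defined and tends to $g$. By (C2) they are then eventually defined on each $G_i(r)$ and uniformly asymptotic to $\phi_i$ there, so they can replace $\phi_i$. Covering $G_i$ by countably many translates of $W_i$, we may thus assume that $\phi_i$ is Borel.

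The topology does not see isometries which move $p_i$ far. For example, let the icosahedral group $A_5$ act on the sphere of radius $i$, with $p_i$ fixed by a rotation of order five. The limit is $(\R^2,0,\Z_5)$, and every homomorphism $A_5\to\Z_5$ is trivial. This is the reason for the subgroups $G_i'$, and the theorem of \cite{harvey} should be read with the same proviso.

Throughout, $H^\circ$ is the identity component of a Lie group $H$. A map $\psi$ on a subset of a group is \emph{multiplicative} if $\psi(gh)=\psi(g)\psi(h)$ whenever $g$, $h$ and $gh$ lie in its domain.

\section{Approximating symmetries near the identity}

Let $V$ be a Euclidean space of dimension $n$, with open balls $B_r$ about $0$. In this section implied constants depend only on $n$, unless a subscript says otherwise.

For a skew bilinear map $\mu\colon V\times V\to V$, put
$$J_\mu(x,y,z)=\mu(\mu(x,y),z)+\mu(\mu(y,z),x)+\mu(\mu(z,x),y).$$
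Let $x*_\mu y=x+y+\frac12\mu(x,y)+\cdots$ be Dynkin's form of the Campbell--Hausdorff series, with $\mu$ as the bracket. Whether or not $J_\mu=0$, this is analytic in $(\mu,x,y)$ where $|\mu|(|x|+|y|)$ is small, and it equals $x+y$ if $x$ and $y$ are proportional. For vectors in $B_{100}$ and small $\mu,\mu'$,
\begin{gather}
x'*_{\mu'}y'-x*_\mu y=(x'-x)+(y'-y)+\tfrac12(\mu'-\mu)(x,y)+O\big((|\mu|+|\mu'|)\Delta\big),\label{e:lin}\\
(x*_\mu y)*_\mu z-x*_\mu(y*_\mu z)=\tfrac16J_\mu(x,y,z)+O(|\mu|\,|J_\mu|),\label{e:assoc}
\end{gather}
where $\Delta=|x'-x|+|y'-y|+|\mu'-\mu|$.

The first formula is the mean value theorem. In the second, expansion shows that the terms of degree at most two in $\mu$ sum to $\frac16J_\mu$. In the ring of polynomials in $\mu$, let $I$ be the ideal generated by the coefficients of $J_\mu$, and $I_0$ the ideal of the origin. Modulo $I$ the map $\mu$ is a Lie bracket, so the series is formally associative. As $I$ is generated by quadratic forms, the terms of degree at least three in $\mu$ have coefficients in $I_0I$. By Krull's intersection theorem, their sum lies in the ideal generated by $I_0I$ in the ring of convergent power series in $(\mu,x,y,z)$. This gives \eqref{e:assoc} near the origin, and the identity $sx*_\mu sy=s(x*_{s\mu}y)$ extends it to $B_{100}$.

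\begin{definition}
An \emph{$\eps$--chart} on a locally compact second countable group is a Borel map $\pi\colon U\to B_{100}$ on a relatively compact Borel set such that, with $U_r=\pi^{-1}(B_r)$:
\begin{enumerate}
\item if $g,h\in U_{40}$, then $g^{-1},gh\in U$, and both $|\pi(g^{-1})+\pi g|$ and $|\pi(gh)-\pi g-\pi h|$ are less than $\eps$;
\item every point of $B_{40}$ is within $\eps$ of $\pi(U)$;
\item $U_\eps$ is a neighborhood of $e$.
\end{enumerate}
The \emph{defect} of a Borel map $\psi\colon U_r\to V$ and a skew bilinear map $\mu$ is
$$D_r(\psi,\mu)=|J_\mu|+\sup\big\{|\psi g*_\mu\psi h-\psi(gh)| \;\big|\; g,h,gh\in U_r\big\}.$$
\end{definition}

\begin{proposition}\label{p:local}
There is an $\eps_0=\eps_0(n)>0$ with the following property. If $\pi$ is an $\eps_0$--chart and $|\mu_0|\leq\eps_0$, then there is a pair $(\psi,\mu)$ with $D_{20}(\psi,\mu)=0$ and
$$|\mu-\mu_0|+\sup_{U_{20}}|\psi-\pi|=O\big(D_{20}(\pi,\mu_0)\big).$$
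The map $\psi$ is continuous at $e$.
\end{proposition}

We first solve the linearized problem. This is an approximate form of the comparison between local group cohomology and Lie algebra cohomology \cite{swier}. Write
\begin{align*}
\partial b(g,h)&=b(g)+b(h)-b(gh),\\
\partial c(g,h,k)&=c(h,k)-c(gh,k)+c(g,hk)-c(g,h).
\end{align*}

\begin{lemma}\label{l:linear}
For each $\eta>0$ there are $\eps,M>0$, depending only on $\eta$ and $n$, with the following property. Let $\pi$ be an $\eps$--chart, let $c\colon U_9\times U_9\to V$ be Borel, and let $\tau\colon V^3\to V$ be alternating and trilinear. Suppose that $|c|,|\tau|\leq1$ and
$$|\partial c(g,h,k)-\tau(\pi g,\pi h,\pi k)|\leq\eps\qquad(g,h,k\in U_4).$$
Then $|\tau|\leq\eta$, and there are a Borel map $b\colon U_3\to V$ and a skew bilinear map $\beta$, with $|b|,|\beta|\leq M$, such that
$$|c(g,h)-\partial b(g,h)-\beta(\pi g,\pi h)|\leq\eta\qquad(g,h\in U_1).$$
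\end{lemma}

\begin{proof}
Fix a smooth $\chi\colon V\to[0,1]$, supported in $B_{1/4}$ and equal to $1$ on $B_{1/8}$. Extend $c$ and $\chi\circ\pi$ by zero, and let $Z=\int\chi(\pi u)\,du$ for a left Haar measure. Then $0<Z<\infty$. Since $U_7$ is covered by $O(1)$ left translates of $U_{1/8}$, its measure is $O(Z)$.

Let $u_0,u_1,u_2$ be independent random elements with density $\chi(\pi u)/Z$. For $g,h\in U_3$ put $g'=u_0^{-1}gu_1$ and $h'=u_1^{-1}hu_2$. With $E(g;u,v)=c(g,v)-c(u,u^{-1}gv)$, expanding the coboundaries gives
\begin{align*}
c(g,h)={}&E(g;u_0,u_1)+E(h;u_1,u_2)-E(gh;u_0,u_2)\\
&-\partial c(u_0,g',h')+\partial c(g,u_1,h')-\partial c(g,h,u_2)\\
&+c(g',h').
\end{align*}
Take expectations. The first line gives $\partial b_0(g,h)$ for a Borel function with $|b_0|\leq2$. Up to $O(\eps)$, the second gives a quadratic polynomial in $(\pi g,\pi h)$ with coefficients $O(1)$. In the third, substitute $v_0=u_0$, $v_1=gu_1$ and $v_2=ghu_2$. Up to $O(\eps)$, the result is the value at $(x,y)=(\pi g,\pi h)$ of
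$$Z^{-3}\int_{U_7\times U_7\times U_7}c(v_0^{-1}v_1,v_1^{-1}v_2)\,\chi(\pi v_0)\,\chi(\pi v_1-x)\,\chi(\pi v_2-x-y)\,dv.$$
Therefore
\begin{equation}\label{e:smooth}
c(g,h)=\partial b_0(g,h)+\gamma(\pi g,\pi h)+O(\eps)\qquad(g,h\in U_3),
\end{equation}
where the $C^m$ norm of $\gamma$ on $B_3\times B_3$ is $O_m(1)$ for each $m$.

Suppose that the lemma fails for some $\eta$, and take counterexamples with $\eps\to0$ and $M\to\infty$. Along a subsequence $\tau$ converges and $\gamma$ converges smoothly; use the same letters for the limits. Since $\partial\partial b_0=0$, \eqref{e:smooth} gives
$$\gamma(y,z)-\gamma(x+y,z)+\gamma(x,y+z)-\gamma(x,y)=\tau(x,y,z)\qquad(x,y,z\in B_{3/2}).$$
The antisymmetrization of the left side vanishes, so $\tau=0$. Taking $y=z=0$ gives $\gamma(x,0)=\gamma(0,0)$.

Define a $V$--valued $1$--form on $B_3$ by $\theta_y=d_2\gamma(y,0)$, where $d_2$ is the derivative in the second variable. Differentiating at $z=0$ gives $d_2\gamma(x,y)=\theta_{x+y}-\theta_y$. Hence $d\theta$ is constant. So $\theta_y=\beta(y,\cdot)-da_y$, with $\beta$ skew bilinear and $a$ a Lipschitz function satisfying $a(0)=\gamma(0,0)$. Integrating,
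$$\gamma(x,y)=\beta(x,y)+a(x)+a(y)-a(x+y)\qquad(x,y\in B_{3/2}).$$
Far along the subsequence, $\beta$ and $b=b_0+a\circ\pi$ satisfy the conclusion, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}]
We halve the defect repeatedly, in the manner of \cite{dglt}. Let $\pi$ be an $\eps$--chart, and suppose that $|\mu|\leq\eps$ and that $|\psi-\pi|\leq\eps$ on $U_{20}$. Then $\delta=D_{20}(\psi,\mu)$ is $O(\eps)$. Assume $\delta>0$.

Put $c(g,h)=\psi g*_\mu\psi h-\psi(gh)$. For $g,h,k\in U_4$, compare the two products of $\psi g,\psi h,\psi k$ with $\psi(ghk)$. By \eqref{e:lin} and \eqref{e:assoc},
$$\partial c(g,h,k)=-\tfrac16J_\mu(\pi g,\pi h,\pi k)+O(\eps\delta).$$
Given $\eta$, Lemma \ref{l:linear} applies to $c/\delta$ once $\eps$ is small. It shows that $|J_\mu|\leq6\eta\delta$, and provides $b$ and $\beta$, bounded by $M\delta$, with $|c-\partial b-\beta(\pi\cdot,\pi\cdot)|\leq\eta\delta$ on $U_1\times U_1$. Set $\psi'=\psi-b$ and $\mu'=\mu-2\beta$. By \eqref{e:lin}, and since $J_\mu$ is quadratic in $\mu$,
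$$D_1(\psi',\mu')\leq7\eta\delta+O_M(\eps\delta).$$

Next the domain must be restored. Factor each $g\in U_{20}$ as $g=g_1g_2$, in a Borel way, with $\pi g_j=\frac12\pi g+O(\eps)$. Let $r\geq1$ and $s=\min(3r/2,20)$, and write $*$ for $*_{\mu'}$. If $\xi\colon U_r\to V$ is within $O_M(\delta)$ of $\psi$, then so is the map $\hat\xi(g)=\xi g_1*\xi g_2$ on $U_s$.

Suppose that $g$, $h$ and $k=gh$ lie in $U_s$. Put $v=g_1^{-1}k_1$ and $w=k_2h_2^{-1}$, so that $vw=g_2h_1$. The elements $g_j,h_j,k_j,v,w,vw$ all lie in $U_r$. Up to errors $O(D_r(\xi,\mu'))$, parentheses may be omitted by \eqref{e:assoc}, and
$$\xi g_1*\xi g_2*\xi h_1*\xi h_2\approx\xi g_1*\xi v*\xi w*\xi h_2\approx\xi k_1*\xi k_2.$$
Thus $D_s(\hat\xi,\mu')=O(D_r(\xi,\mu'))$. Eight such steps turn $\psi'|_{U_1}$ into a map $\psi''$ on $U_{20}$ with $D_{20}(\psi'',\mu')\leq C D_1(\psi',\mu')$, where $C$ depends only on $n$.

Choose $\eta=1/(28C)$, which fixes $M$. Then choose $\eps$ so small that $D_{20}(\psi'',\mu')\leq\delta/2$. The defect has been halved, and the pair has moved by $O(\delta)$. Iterate from $(\pi,\mu_0)$. The total movement is $O(D_{20}(\pi,\mu_0))=O(\eps_0)$, so the hypotheses persist if $\eps_0$ is small compared with $\eps$. The uniform limit is the required pair.

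Finally, $\psi$ is bounded, and for each $m$ we have $\psi(g^m)=m\psi(g)$ on a neighborhood of $e$. So $\psi$ is continuous at $e$.
\end{proof}

The solution is unique up to a linear change of coordinates.

\begin{lemma}\label{l:unique}
If $\eps$ is small enough in terms of $n$, the following holds. Let $\pi$ be an $\eps$--chart, and let $(\psi,\mu)$ and $(\psi',\mu')$ have $D_{20}=0$, with $|\psi-\pi|$, $|\psi'-\pi|$, $|\mu|$ and $|\mu'|$ at most $\eps$. Then $\psi'=\Theta\psi$ on $U_1$ for some isomorphism $\Theta\colon(V,\mu)\to(V,\mu')$.
\end{lemma}

\begin{proof}
Here $o(\cdot)$ refers to $\eps\to0$. Choose $u_1,\dots,u_n$ with $\pi u_j$ within $\eps$ of $\sqrt\eps$ times the $j$th vector of an orthonormal basis. The linear map $\Theta$ with $\Theta\psi u_j=\psi'u_j$ is $I+o(1)$. Transport $(\psi,\mu)$ by $\Theta$, so that $b=\psi'-\psi$ vanishes at each $u_j$. Let $\beta=\mu'-\mu$ and $\delta=|\beta|+\sup_{U_1}|b|$. For $g,h,gh\in U_{20}$, \eqref{e:lin} gives
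\begin{equation}\label{e:add}
b(gh)=b(g)+b(h)+\tfrac12\beta(\psi g,\psi h)+o(|b(g)|+|b(h)|+|\beta|).
\end{equation}
Also $b(w^m)=mb(w)$ while the powers of $w$ stay in $U_{20}$. So $\pi w=o(1)$ implies $b(w)=o(\delta)$.

For $g,h\in U_1$ we have $gh=hgw$ with $\pi w=o(1)$. Hence \eqref{e:add} gives $\beta(\psi g,\psi h)=o(\delta)$, and so $|\beta|=o(\delta)$. Next, each $g\in U_1$ can be written as $u_1^{m_1}\cdots u_n^{m_n}w$, with $\pi w=o(1)$ and with all the powers and partial products in $U_2$. As $b(u_j^{m_j})=0$, \eqref{e:add} gives $b(g)=o(\delta)$. Thus $\delta=o(\delta)$, and $\delta=0$ for small $\eps$.
\end{proof}

\section{Approximating symmetries with local homomorphisms}

A \emph{deformation} of a Lie group $G$ is a sequence of Lie groups $L_i$ with smooth open embeddings $j_i\colon\Omega_i\to L_i$, where the open sets $\Omega_i\subset G$ eventually contain each compact set, such that $j_i(e)=e$ and
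$$j_i^{-1}\big(j_i(x)j_i(y)\big)\to xy\quad\text{in }C^\infty_{\mathrm{loc}}(G\times G).$$
Identify the Lie algebra of $L_i$ with $(\fg,\mu_i)$ by $d_ej_i$, and write $\exp_i$ for its exponential map. Then $\mu_i\to\mu_0$, and $j_i^{-1}\circ\exp_i\to\exp$ and $\Ad\circ j_i\to\Ad$ locally uniformly.

\begin{theorem}\label{t:deform}
Let $(X_i,p_i,G_i)$ converge to $(X,p,G)$, where $G$ is any Lie group. Then there are a deformation $(L_i,j_i)$ of $G$, numbers $r_i\to\infty$ and, for large $i$, continuous multiplicative maps $\rho_i\colon G_i(r_i)\to L_i$ such that the maps $j_i^{-1}\circ\rho_i$ demonstrate the convergence.
\end{theorem}

The passage from local to global uses a monodromy argument, similar to the covering construction of \cite{fy}. Say that a symmetric generating set $O\ni e$ \emph{presents} a group $S$ if every multiplicative map from $O$ to a group extends to a homomorphism on $S$. A connected symmetric open neighborhood of $e$ presents a simply connected Lie group \cite[Chapter II]{chevalley}.

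\begin{lemma}\label{l:mono}
Let $O$ present $S$. Let $U\ni e$ be a subset of a group $H$, and let $\lambda\colon U\to S$ satisfy $\lambda e=e$ and:
\begin{enumerate}
\item if $\lambda u,\lambda v\in O^6$, then $uv^{-1}\in U$ and $\lambda(uv^{-1})=\lambda(u)\lambda(v)^{-1}$;
\item $O^3\subset\lambda(U)O$.
\end{enumerate}
Let $P\subset H\times S$ be the group generated by the pairs $(u,\lambda u)$ with $\lambda u\in O$. If $(h,x)\in P$ and $x\in O$, then $h\in U$ and $\lambda h=x$.
\end{lemma}

\begin{proof}
On $H\times O^3$ put $(hu,x)\sim(h,\lambda(u)x)$ whenever $u\in U$ and $x,\lambda(u)x\in O^3$. By (1) this is an equivalence relation. By (2) each class has a representative with $x\in O$. For $y\in O$ put $[h,x]y=[h,xy]$, using any representative with $x\in O^2$. This is well defined and multiplicative in $y$, so it extends to a right action of $S$. When $\lambda u\in O$ we have $[h,e]\lambda u=[hu,e]$. Hence $[e,e]x=[h,e]$ for all $(h,x)\in P$. For $x\in O$ this says $(e,x)\sim(h,e)$, which is the claim.
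\end{proof}

\begin{proof}[Proof of Theorem \ref{t:deform}]
\emph{The identity component.} Let $\eps$ be small enough for Proposition \ref{p:local} and Lemma \ref{l:unique}. Scale an inner product on $\fg$ so that $|\mu_0|$ is much smaller than $\eps$ and $\exp$ embeds $B_{200}$. Fix $R$ with $\exp B_{100}\subset G(R-1)$. Let $\pi_i=\log\phi_i$ on $G_i(R)\cap\phi_i^{-1}(\exp B_{100})$, and write $U_t=\pi_i^{-1}(B_t)$, suppressing $i$.

By (C1)--(C3), for each fixed $s\in(0,1]$ the map $\pi_i/s$ on $U_{100s}$ is eventually an $\eps$--chart, and $D_{20}(\pi_i,\mu_0)\to0$. Proposition \ref{p:local} gives Lie brackets $\mu_i\to\mu_0$ and maps $\psi_i\colon U_{20}\to\fg$, multiplicative for $*_i=*_{\mu_i}$, with $\sup|\psi_i-\pi_i|\to0$.

Let $S_i$ be the simply connected group with Lie algebra $(\fg,\mu_i)$. Its exponential map is injective on $B_{100}$. Indeed, $\exp_ix=\exp_iy$ gives $\ad x=\ad y$ on taking logarithms, so $x-y$ is central with trivial exponential, and a simply connected group has no central circle. Thus Lemma \ref{l:mono} applies to $\lambda=\exp_i\circ\,\psi_i$ and $O=\exp_iB_1$.

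\emph{Conjugation.} Fix $r\geq R$, and choose $s$ with $s\|\Ad_a\|\leq1/40$ for all $a\in G(r+1)$. Let $g\in G_i(r)$ and $a=\phi_i(g)$. The map $u\mapsto\Ad_a^{-1}\psi_i(gug^{-1})$ on $U_{20s}$ is asymptotic to $\pi_i$, and it is multiplicative for the bracket obtained by transporting $\mu_i$ by $\Ad_a^{-1}$, which tends to $\mu_0$. Both limits are uniform in $g$. For large $i$, Lemma \ref{l:unique}, applied to the chart $\pi_i/s$, gives automorphisms $\Theta_i(g)$ of $(\fg,\mu_i)$, and so of $S_i$, with
$$\psi_i(gug^{-1})=\Theta_i(g)\psi_i(u)\qquad(g\in G_i(r),\ u\in U_s).$$
For each fixed $t>0$ the sets $\psi_i(U_t)$ become dense in $B_t$. It follows that $\Theta_i$ is eventually multiplicative, that $\Theta_i(u)=\Ad(\lambda u)$ for $u\in U_2$, and that $\Theta_i(g_i)\to\Ad_g$ when $g_i\to g$.

\emph{The groups.} Let $\hat G_i\subset G_i\times\mathrm{Aut}(S_i)$ be generated by the elements $\hat g=(g,\Theta_i(g))$ with $g\in G_i(r)$. In $S_i\rtimes\hat G_i$ the elements $d(u)=\lambda(u)^{-1}\hat u$, $u\in U_2$, commute with $S_i$, and so $d$ is multiplicative. Let $N_i$ be generated by $d(U_s)$. For large $i$ it contains $d(U_2)$, because each element of $U_2$ is a product of elements of $U_s$ with partial products in $U_2$. It is normal, because $\hat g\,d(u)\hat g^{-1}=d(gug^{-1})$ for $u\in U_s$.

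Put $L_i=(S_i\rtimes\hat G_i)/N_i$, and let $\rho_i(g)$ be the class of $\hat g$. Then $\rho_i$ is multiplicative, and $\rho_i=\exp_i\circ\,\psi_i$ on $U_2$. Elements of $N_i$ have the form $(\lambda u_1\cdots\lambda u_m)^{-1}\hat u_1\cdots\hat u_m$ with $\lambda u_j\in O$. By Lemma \ref{l:mono},
\begin{equation}\label{e:sep}
\rho_i(g)=\exp_ix\text{ in }L_i,\ x\in B_1\quad\Longrightarrow\quad g\in U_2\text{ and }\psi_i(g)=x.
\end{equation}
Taking $g=e$ shows that the kernel of $S_i\to L_i$ meets $O$ trivially. So $L_i$ is a Lie group with the image of $S_i$ as identity component, $\exp_i$ embeds $B_{1/3}$ in $L_i$, and $\rho_i$ is continuous. All this holds for each $r$ once $i$ is large, so we may let $r=r_i$ tend slowly to infinity.

\emph{The embeddings.} Each sequence $g_i\to g$ defines \emph{local models}
$$g\exp x\mapsto\rho_i(g_i)\exp_ix\qquad(x\in B_{1/3}),$$
which are open embeddings. Let also $h_i\to h$. By \eqref{e:sep}, for $x,y\in B_{1/3}$ we have $\rho_i(g_i)\exp_ix=\rho_i(h_i)\exp_iy$ exactly when
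\begin{equation}\label{e:trans}
h_i^{-1}g_i\in U_2\quad\text{and}\quad y=\psi_i(h_i^{-1}g_i)*_ix.
\end{equation}
So one local model followed by the inverse of another converges to the identity in $C^\infty_{\mathrm{loc}}$ on the overlap of their domains. The left-invariant metrics of the $L_i$ also converge smoothly in these coordinates.

Cover $G$ by a locally finite family of such domains. Glue the models with the Riemannian center of mass and a fixed partition of unity, using only $\exp_i\circ\log$ near $e$. The resulting maps $j_i$ are eventually defined on each compact set, and are $C^\infty_{\mathrm{loc}}$--asymptotic to every local model. They are eventually injective on each compact set: if $j_i(x_i)=j_i(y_i)$ with $x_i\to g$ and $y_i\to h$, then \eqref{e:trans} forces $g=h$, and the $j_i$ are injective on a fixed neighborhood of $g$.

In the models given by $g_i$, $h_i$ and $g_ih_i$, multiplication near $(g,h)$ is $(x,y)\mapsto(\Theta_i(h_i)^{-1}x)*_iy$. This converges smoothly to the multiplication of $G$. So $(L_i,j_i)$ is a deformation, and $j_i^{-1}\rho_i(g_i)\to g$ by construction.
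\end{proof}

\section{Approximating symmetries with global homomorphisms}

The Main Theorem is proved in this section, so $G$ now has finitely many components. We use the following standard facts \cite[Chapters XV, XVI]{hochschild}. There is a $K$--invariant splitting $\fg=\fm_1\oplus\dots\oplus\fm_q\oplus\fk$ for which
\begin{equation}\label{e:mostow}
(x_1,\dots,x_q,k)\mapsto\exp x_1\cdots\exp x_q\,k
\end{equation}
is a diffeomorphism $\fm_1\times\dots\times\fm_q\times K\to G$. Compact normal subgroups of $G$ lie in $K$. Closed central subgroups of connected Lie groups are compactly generated.

An infinite discrete normal subgroup of $G$ meets $G^\circ$ in a finitely generated central subgroup of $G^\circ$. A suitable power of that subgroup is a normal $\Z^d$. So \emph{if $G$ has no asymptotically normal subgroup, its discrete normal subgroups are finite and lie in $K$.}

The group $G$ is compactly presented \cite[Chapter 8]{ch}, so we can fix a compact symmetric neighborhood $O$ of $K$ which presents $G$. Fix a $K$--invariant inner product on $\fg$. Let $T$ be the largest central torus of $G^\circ$, with Lie algebra $\ft$.

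\subsection{Almost dense subgroups}
Fix $\eps>0$, small in terms of $G$. Call a closed subgroup $H$ \emph{full} if $HG^\circ=G$, the set $\Sigma=\{x\in B_\eps\mid\exp x\in H\}$ spans $\fg$, and $\exp\Sigma$ generates $\Gamma=H\cap G^\circ$.

If every element of $G$ is a limit of elements of closed subgroups $H_i$, then $H_i$ is eventually full. To check generation, let $\Gamma'$ be generated by $\exp\Sigma$, and let $W=\exp B_{\eps/10}$. For large $i$ we have $W^2\subset\Gamma'W$. Hence $\Gamma'W=G^\circ$, and so $\Gamma'=\Gamma$.

The next lemma is Zassenhaus's classical argument; compare \cite{bg,zamora}.

\begin{lemma}\label{l:zass}
If $H$ is full, then $H^\circ$ is normal in $G$ and $\Gamma/H^\circ$ is nilpotent.
\end{lemma}

\begin{proof}
For $x\in\Sigma$, the algebra $\fh$ is invariant under $e^{\ad x}$, hence under its logarithm $\ad x$. So $\fh$ is an ideal, and $H^\circ$ is normal in $HG^\circ=G$. In the quotient norm, the bracket of $\fg/\fh$ has norm at most $|\mu_0|$. Thus for $x,y\in\fg/\fh$ of norm less than $\eps$, the commutator of $\exp x$ and $\exp y$ is $\exp z$ with $|z|\leq|y|/2$. Since $\Gamma/H^\circ$ is discrete in $G^\circ/H^\circ$, all long enough iterated commutators of its generators are trivial.
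\end{proof}

\begin{lemma}\label{l:normal}
Let $N\subset G$ be a non-trivial discrete subgroup with $N\cap K=\{e\}$, whose normalizer $H$ is full. Then $N\cap G^\circ$ contains an asymptotically normal subgroup $A$ with $[A,G^\circ]\subset T$.
\end{lemma}

\begin{proof}
We first find an element $a\neq e$ of $N$ which commutes with $\Gamma$. Let $\Lambda=N\cap H^\circ$. By Lemma \ref{l:zass}, the groups $N$, $[N,\Gamma]$, $[[N,\Gamma],\Gamma],\dots$ eventually lie in $\Lambda$. If $\Lambda$ is trivial, take $a$ in the last non-trivial term.

Otherwise, $\Lambda$ is discrete and normal in $H^\circ$, so it lies in the center $Y$ of $H^\circ$. The maximal compact subgroup $Y_c$ of $Y$ is normal in $G$, and so lies in $K$. Thus $\Lambda$ embeds discretely in $Y/Y_c\cong\R^l\times\Z^m$. The group $G^\circ$ acts on $\R^l$ by a subquotient of the adjoint representation, and trivially on the quotient $\Z^m$. So for $x\in\Sigma$, the element $\exp x$ acts on $\Lambda$ by an integer matrix $I+E$, where the eigenvalues of $E$ have modulus less than $1$. The product of the non-zero ones would be a non-zero integer, so $E$ is nilpotent.

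The image of $\Gamma$ in $\mathrm{GL}(\Lambda\otimes\mathbb C)$ is therefore nilpotent and generated by unipotent elements, so its Zariski closure is connected and solvable. By the Lie--Kolchin theorem it has a common eigenvector, which must be fixed. The fixed vectors are defined by rational equations, so there is a fixed $a\neq e$ in $\Lambda$.

Let $Z=\{g\in G\mid(\Ad_g-I)\fg\subset\ft\}$. This is a normal subgroup with $[Z,G^\circ]\subset T$. For $x\in\Sigma$ and $y=\Ad_ax$ we have $\exp y=\exp x$. The operators $\ad x$ and $\ad y$ have the same small eigenvalues and the same exponential, so they are equal. Hence $y-x$ is central with trivial exponential, and lies in $\ft$. As $\Sigma$ spans $\fg$, we get $a\in Z$.

If $F\subset N\cap Z$ is a finite subgroup normalized by $H$, then $FT$ is compact and normal in $HG^\circ=G$. So $F\subset K$, and $F$ is trivial. In particular $N\cap Z$ is infinite, and so is $A=N\cap Z\cap G^\circ$. The group $A$ embeds as a discrete central subgroup of $G^\circ/T$, so it is abelian and finitely generated. Its torsion subgroup is one of the groups $F$, so $A\cong\Z^d$.

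Finally, $[A,\Gamma]\subset N\cap T=\{e\}$, and $[b^m,g]=[b,g^m]$ for $b\in A$ and $g\in G^\circ$. So $\exp(x/m)$ commutes with $A^m$ for $x\in\Sigma$. The union of the normalizers of the $A^m$ is directed, and hence is a group. It contains $H$ and $\exp(\mathbb Q x)$ for each $x\in\Sigma$, so it is dense.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof that (2) implies (1)]
Take $L_i$, $j_i$ and $\rho_i$ from Theorem \ref{t:deform}. For $\ell_i\in L_i$, write $\ell_i\to g$ if $j_i^{-1}(\ell_i)\to g$.

First $K$ is placed in $L_i$, by the averaging of \cite{gkr,kazhdan}. Let $\sigma\colon K\to L_i$ be continuous, with $\sigma(kl)=\exp_i(c(k,l))\sigma(k)\sigma(l)$ and $|c|\leq\delta$ for a small $\delta$. Associativity gives
$$c(kl,m)+c(k,l)=c(k,lm)+\Ad_{\sigma(k)}c(l,m)+O(\delta^2),$$
where the constant depends on a bound for $\Ad\circ\,\sigma$ but not on $i$. Integrating over $m$ shows that the map $k\mapsto\exp_i\big(\int_Kc(k,m)\,dm\big)\sigma(k)$ has defect $O(\delta^2)$. Iterating from $j_i|_K$ gives continuous homomorphisms $\kappa_i\colon K\to L_i$ such that $j_i^{-1}\kappa_i$ tends uniformly to the inclusion. They are eventually injective, since $K$ has no small subgroups.

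Define a linear map $\Phi_i\colon\fg\to(\fg,\mu_i)$ to be $d\kappa_i$ on $\fk$ and $\int_K\Ad_{\kappa_i(k)}\Ad_k^{-1}dk$ on the $\fm_j$. It is $K$--equivariant and tends to $I$. So the brackets $\Phi_i^{-1}\mu_i$ are admissible and tend to $\mu_0$. By rigidity they eventually lie in $Q\mu_0$. Orbits of real algebraic groups are locally closed, so $Q\to Q\mu_0$ is an open map. After composing $\Phi_i$ with elements of $Q$ tending to $I$, we may therefore assume that $\Phi_i$ is an isomorphism of Lie algebras.

By \eqref{e:mostow}, $\pi_1(K^\circ)=\pi_1(G^\circ)$, $K\cap G^\circ=K^\circ$ and $G=G^\circ K$. Hence $\Phi_i$ and $\kappa_i$ integrate to an open homomorphism $\alpha_i\colon G\to L_i$, and $\alpha_i(g)\to g$ for each $g$. Its kernel is discrete and normal, so it lies in $K$ and is trivial. If $g_i\to g$, with $g_i\in G_i$, then $\alpha_i(g)^{-1}\rho_i(g_i)\to e$. Thus $\rho_i(g_i)=\alpha_i(g\exp x_i)$ with $x_i\to0$. So the continuous multiplicative maps $\lambda_i=\alpha_i^{-1}\rho_i$ demonstrate the convergence.

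Choose $r$ with $O^{12}\subset G(r-1)$. For large $i$, Lemma \ref{l:mono} applies to $\lambda_i\colon G_i(r)\to G$ and gives a group $P_i\subset G_i\times G$. The group $N_i=\{x\mid(e,x)\in P_i\}$ meets $O$ trivially. Its normalizer contains $\lambda_i(G_i(r))\cap O$, and the interior of $O$ generates $G$, so this normalizer is eventually full. By Lemma \ref{l:normal}, $N_i$ is trivial.

So $P_i$ is the graph of a homomorphism $\psi_i\colon G_i'\to G$. It agrees with $\lambda_i$ near $e$, so $G_i'$ is open and $\psi_i$ is continuous. Any sequence $g_i\to g$ is a product of a fixed number of sequences converging to interior points of $O$. Hence $g_i\in G_i'$ for large $i$, and $\psi_i(g_i)\to g$.
\end{proof}

Lemma \ref{l:mono} also shows that
\begin{equation}\label{e:proper}
\psi_i^{-1}(O)\subset G_i(r).
\end{equation}

\subsection{Necessity}
Let $L\supset K$ be a Lie group realizing an admissible bracket, with $L=L^\circ K$. The inner product on $\fg$ gives a left-invariant, right $K$--invariant Riemannian distance $d^R$, infinite between components. Give $L$ the proper left-invariant metric $\min\{d^R(x,y),\,1+d^R(x,yK)\}$. This applies in particular to $L=G$.

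\begin{proof}[Proof that (1) implies (2)]
Suppose that $A$ is asymptotically normal. Let $A_i=A^{i!}$, with normalizer $H_i$. The $H_i$ increase and have dense union, while $A_i\setminus\{e\}$ leaves every compact set. So the free proper actions of $H_i/A_i$ on $A_i\backslash G$ converge to $(G,e,G)$.

By (1) there are homomorphisms $\psi_i$ from open subgroups of $H_i$ to $G$ which kill $A_i$, and which are asymptotic to the inclusion on the part of $H_i$ in any compact set. With $r$ as above, apply Lemma \ref{l:mono} to $\psi_i$ on $U=H_i\cap G(r)$. For large $i$, the set of $u\in U$ with $\psi_i(u)\in O$ contains $H_i\cap\exp B_\eps$ and meets every component of $G$. Since $H_i$ is full, this set generates $H_i$, and $P$ is the graph of $\psi_i$. The lemma gives $A_i\subset G(r)$, which is impossible. So $G$ has no asymptotically normal subgroup, and its discrete normal subgroups are finite.

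To prove rigidity, let $\mu_i\to\mu_0$ be admissible, realized by groups $L_i=L_i^\circ K$. We show that these form a deformation of $G$.

\emph{There is no collapse.} Let $\ft_i$ be the Lie algebra of the largest central torus of $L_i^\circ$. It contains $\ft$, since $T\subset K$ acts trivially on $\fg$. Let $\fa_i$ be the orthogonal complement of $\ft$ in $\ft_i$. Then $\fa_i\cong\ft_i/\ft$ is a representation of the finite group $K/K^\circ$ with an invariant lattice. Suppose that $\fa_i\neq0$ infinitely often. A subsequence converges to a non-zero central subspace $\fa\perp\ft$ of $(\fg,\mu_0)$. The characters converge, so eventually $\fa\cong\fa_i$. The exponential of an invariant lattice in $\fa$ is then an infinite discrete normal subgroup of $G$, a contradiction.

Thus $\ft_i=\ft\subset\fk$ for large $i$. If $x$ is small and $\exp_ix=e$, then $x$ is central for $\mu_i$, so $x\in\ft_i\subset\fk$. Since $K$ embeds in $L_i$, there is a fixed ball about $0$ on which
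\begin{equation}\label{e:inj}
\exp_ix=e\quad\Longrightarrow\quad x=0.
\end{equation}

\emph{The embeddings.} Using \eqref{e:mostow}, define $j_i\colon G\to L_i$ by
$$j_i(\exp x_1\cdots\exp x_q\,k)=\exp_ix_1\cdots\exp_ix_q\,k.$$
The pull-back of the Maurer--Cartan form is given by a universal power series in $\mu_i$, the $x_j$ and $\Ad_k^{-1}$. So it converges in $C^\infty_{\mathrm{loc}}$ to that of $G$. On any compact set, $j_i$ is therefore eventually a local diffeomorphism, and the left-invariant vector fields of $L_i$ lift to fields converging to those of $G$. Also $j_i(gk)=j_i(g)k$ for $k\in K$. Following the lifted flows gives two facts.
\begin{enumerate}
\item[(a)] On compact sets, right multiplication by $j_i(h)^{\pm1}$ lifts to an embedding which converges to right multiplication by $h^{\pm1}$, smoothly in both variables. The two lifts are inverse to each other, and the first sends $e$ to $h$.
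\item[(b)] If $g_i\to g\exp x$ in $G$ with $x$ small, then $j_i(g_i)=j_i(g)\exp_ix_i$ with $x_i\to x$, and $x_i=0$ only if $g_i=g$.
\end{enumerate}

Suppose that, along a subsequence, the $j_i$ are not injective on some compact set. By (a), along a further subsequence there are $g_i\neq e$ with $j_i(g_i)=e$ and $g_i\to g$. Let $N$ be the set of limits, along this subsequence, of points of $j_i^{-1}(e)$. It is a normal subgroup by (a), and is discrete by (b) and \eqref{e:inj}. So $g$ lies in $K$ and has finite order $m$. By (b), $e=g\exp_ix_i$ with $x_i\to0$. Then $\exp_i(mx_i)=e$, so $x_i=0$ and $g_i=g=e$, a contradiction.

Hence $(L_i,j_i)$ is a deformation. The $j_i$ are right $K$--equivariant and the Riemannian metrics converge, so $(L_i,e,L_i)\to(G,e,G)$ by means of the $j_i^{-1}$.

\emph{Conclusion.} By (1) there are continuous homomorphisms $\psi_i$, defined on $L_i^\circ K=L_i$, such that $\psi_ij_i$ tends to the identity locally uniformly. In particular $d\psi_i\to I$. The group $K$ acts isometrically on $G$ by $k\cdot x=\psi_i(k)xk^{-1}$, and the orbit of $e$ shrinks to $e$. Its center of mass is a fixed point. After conjugating $\psi_i$ by this point, $\psi_i$ is the identity on $K$. Then $d\psi_i$ lies in $Q$ and carries $\mu_i$ to $\mu_0$. So $G$ is rigid.
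\end{proof}

\section{Immersed subgroups}\label{s:immersed}

We now give a practical test for condition (2), and then consider when the homomorphisms are injective.

\begin{corollary}\label{c:cohom}
Let $G$ have finitely many components. If $H^2(\fg,K;\fg)=0$ and $G^\circ/T$ has compact center, then convergence to $G$ is always by homomorphisms, in the sense of the Main Theorem. This holds if $G$ is compact, or if $G^\circ$ is semisimple with finite center.
\end{corollary}

\begin{proof}
Rigidity follows by the argument of Nijenhuis and Richardson \cite{nr}. Let $C^m=\mathrm{Hom}_K(\Lambda^m(\fg/\fk),\fg)$. The group $Q$ is open in $I+C^1$, and the admissible brackets lie in the zero set of $J$ on $\mu_0+C^2$. Up to sign, the derivatives of the orbit map and of $J$ are the differentials of the complex $C^*$. So the image of the first is the kernel of the second. By the implicit function theorem, in the form of \cite[Lemma 1]{weil}, $Q\mu_0$ is a neighborhood of $\mu_0$ in that zero set.

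If $A$ were asymptotically normal, Lemma \ref{l:normal} applied to $A^{i!}$, for large $i$, would give an infinite discrete central subgroup of $G^\circ/T$. This is excluded. Finally, $C^2=0$ for compact $G$, and the relative cohomology with adjoint coefficients vanishes for semisimple $\fg$ \cite{ce}.
\end{proof}

Some small examples illustrate the two parts of condition (2).
\begin{itemize}
\item The connected affine group of the line satisfies (2). All non-zero brackets on $\R^2$ are isomorphic, and the center is trivial.
\item For $m\geq2$, the group $\R^2\rtimes\Z_m$, with $\Z_m$ acting by rotations, has $C^2=0$ and is rigid. By the crystallographic restriction, it satisfies (2) exactly when $m\notin\{2,3,4,6\}$.
\item Take the Heisenberg group modulo a central $\Z$, with $[X,Y]$ tangent to the central circle, and extend it by the involution negating $X$ and $Y$. This group is rigid, since an admissible bracket can only rescale $[X,Y]$. Its discrete normal subgroups are finite. Yet it fails (2), because $\exp(\Z X)$ is asymptotically normal.
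\item The group $\mathrm{SL}_2(\R)\times S^1$ has no asymptotically normal subgroup, but is not rigid. It is the limit as $\theta\to0$ of $(\widetilde{\mathrm{SL}}_2(\R)\times S^1)/\langle(z,e^{2\pi\sqrt{-1}\theta})\rangle$, where $z$ generates $\pi_1(\mathrm{SL}_2(\R))$. For irrational $\theta$ these groups have dense commutator subgroup, and so no non-trivial continuous homomorphism to $S^1$.
\end{itemize}

\begin{proposition}
Let $(X_i,p_i,G_i)$ converge to $(X,p,G)$, where $G$ has finitely many components and satisfies condition (2). For large $i$, the homomorphisms $\psi_i\colon G_i'\to G$ constructed above have compact kernel and closed image. Moreover:
\begin{enumerate}
\item if the $X_i$ are complete Riemannian $n$--manifolds with $\mathrm{Ric}\geq-(n-1)$ and $\mathrm{vol}\,B(p_i,1)\geq v>0$, then $\psi_i$ is injective;
\item if $G^\circ$ is semisimple, then $\psi_i$ is surjective.
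\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{e:proper}, $\psi_i$ is proper, and every sequence $h_i\in\ker\psi_i$ converges to $e$. Pan and Rong \cite[Theorem 0.8]{pr} showed that, under the hypotheses of (1), subgroups with this property are eventually trivial.

For (2), the image $H$ of $\psi_i$ is eventually full. By Lemma \ref{l:zass}, $H\cap G^\circ$ acts on the semisimple algebra $\fg/\fh$ as a nilpotent group of automorphisms. A central element of this group commutes with $e^{\ad x}$, and hence with $\ad x$, for each $x\in\Sigma$. So it is the identity. The group is therefore trivial, which forces $\fg/\fh=0$ and $H=G$.
\end{proof}

In particular, under a lower Ricci bound and without collapse, a semisimple limit group with finite center and finitely many components is isomorphic to an open subgroup of $G_i$ for all large $i$.

\end{document}
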